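# Necessary and sufficient conditions for the sharp neighborliness threshold of high-dimensional random polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be an $n\times p$ matrix of i.i.d. entries with mean zero and variance one, and let $k_n$ be the largest $k$ such that $\ell_1$ minimization recovers every $k$-sparse vector $b$ from $Xb$. Equivalently, $k_n$ is the neighborliness of the symmetric convex hull of the columns. Fix $0<\beta\le1$. We prove that $2e\log(p/n)\,k_n/n\to1$ in probability, for all $p$ with $p/n\to\infty$ and $\log p=o(n^\beta)$, if and only if $\mathbb Ee^{t_0|x_{11}|^\alpha}<\infty$ for some $t_0>0$, where $\beta=\alpha/(2-\alpha)$. The upper bound on $k_n$ requires only a finite variance. For Gaussian entries it shows that the strong threshold of Donoho and Tanner is sharp in this regime. The limit of the null space constant is also found. The proofs combine the conjugate method, a self-normalized inequality, a planting argument and a volume estimate.

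*AMS subject classifications.* 60D05, 60F10, 52A22, 94A12.

*Key words.* Neighborly polytope, compressed sensing, strong threshold, conjugate method, universality.

## 1. Introduction

The starting point of this work is a theorem of Donoho and Tanner (2009) on random polytopes with many more vertices than dimensions. Let $X=(x_{ij})$ be an $n\times p$ matrix whose entries are i.i.d. with a fixed law $\mu$ of mean zero and variance one, and let $\mathbf x_1,\dots,\mathbf x_p$ be its columns. A vector with at most $k$ nonzero entries is called $k$-sparse. To recover $b\in\mathbb R^p$ from $Xb$, basis pursuit solves
$$
\text{minimize }\|b'\|_1\quad\text{subject to}\quad Xb'=Xb. \tag{1.1}
$$

We study the largest sparsity at which this never fails,
$$
k_n=\max\{k:\text{ every $k$-sparse $b$ is the unique solution of (1.1)}\}. \tag{1.2}
$$
By Donoho (2005), $k_n$ is the *neighborliness* of $\operatorname{conv}\{\pm\mathbf x_j\}$, the largest $k$ such that any $k$ of the points $\pm\mathbf x_j$, with distinct indices, are the vertices of a face. The neighborliness $k_n^+$ of $\operatorname{conv}\{\mathbf x_j\}$ is the largest $k$ such that no $k$-sparse probability vector has the same image under $X$ as another probability vector. The definitions give $k_n\le k_n^+$.

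The order of $k_n$ is well understood. It is at most a constant times $n/\log(p/n)$ for every matrix [Linial and Novik (2006)]. Gaussian matrices attain this order [Candès and Tao (2005), Donoho (2006)]. So do many others; see Mendelson, Pajor and Tomczak-Jaegermann (2007), Adamczak et al. (2011) and Lecué and Mendelson (2017). Exact constants are known for the *weak* threshold, at which one prescribed vector ceases to be recovered, and that threshold is universal in the proportional regime [Bayati, Lelarge and Montanari (2015), Oymak and Tropp (2018)]. For the *strong* threshold (1.2), lower bounds in the Gaussian proportional regime were given by Donoho (2006) and Stojnic (2013). Donoho and Tanner (2009) treated the regime
$$
p/n\to\infty,\qquad \log p=o(n), \tag{1.3}
$$
and their results imply the following.

*If $x_{11}\sim N(0,1)$ and (1.3) holds, then for each $\varepsilon>0$, with probability tending to one,*
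$$
\frac{(1-\varepsilon)n}{2e\log(p/n)}\le k_n\le k_n^+\le\frac{(1+\varepsilon)n}{2\log(p/n)}. \tag{1.4}
$$

The upper bound is the weak threshold. The constant $2e$ marks the point where the *expected* number of lost faces ceases to be small. This does not show that a typical matrix loses any face there, and the computation rests on rotation invariance. To our knowledge, it has remained open whether $2e$ is the true constant, even for Gaussian entries, and whether it persists for other laws.

We answer both questions affirmatively and identify the exact moment condition. The approach comes from the work of Shao and Zhou (2014) on the coherence of $X$. They make a rare configuration of two columns typical by a conjugate change of measure, quadratic in each row, and control the remainder by a self-normalized inequality. We do this for a growing number of columns. Their Stein–Chen step is replaced by the posterior sampling argument of Mossel, Niles-Weed, Sun and Zadik (2022), which tolerates overlapping sets of columns. The lower bound on $k_n$ comes from a separate volume argument.

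Section 2 contains the three theorems. They are proved in Sections 3, 4 and 5, respectively.

## 2. Main results

Section 2.1 gives the law of large numbers for the neighborliness. Section 2.2 gives a refinement that measures the stability of recovery.

**Notation.** We write $\ell=\log(p/n)$. The Euclidean norm is $\|\cdot\|$, and $B_1$, $B_2$ are the unit balls of $\ell_1^n$, $\ell_2^n$. The restriction of a vector $h$ to a set $S$ of indices is $h_S$, and $X_S$ is the submatrix with columns in $S$. "With high probability" means with probability tending to one. Positive constants $C,c$ may depend on $\mu$ and on fixed parameters, but not on $n$.

### 2.1. Neighborliness

The upper bound needs no assumption beyond the variance.

**Theorem 2.1.** *Assume (1.3). For every $\varepsilon>0$,*
$$
P\Big(k_n^+\le\frac{(1+\varepsilon)n}{2e\log(p/n)}\Big)\to1 .
$$

For the matching lower bound, set
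$$
\beta=\beta_\alpha=\alpha/(2-\alpha),\qquad0<\alpha\le1. \tag{2.1}
$$

**Theorem 2.2.** (i) *Suppose $\mathbb Ee^{t_0|x_{11}|^\alpha}<\infty$ for some $0<\alpha\le1$ and $t_0>0$. If $p/n\to\infty$ and $\log p=o(n^{\beta_\alpha})$, then*
$$
\frac{2e\log(p/n)}{n}\,k_n\to1\quad\text{in probability}, \tag{2.2}
$$
*and the same holds for $k_n^+$.*

(ii) *Let $0<\beta\le1$. If (2.2) holds for every sequence $p$ with $p/n\to\infty$ and $\log p=o(n^\beta)$, then $\mathbb Ee^{t_0|x_{11}|^\alpha}<\infty$ for some $t_0>0$, where $\alpha=2\beta/(1+\beta)$.*

**Remark 2.1.** With $\alpha=1$, the limit (2.2) holds throughout (1.3) if and only if the entries are sub-exponential. Gaussian and Bernoulli matrices are included. For the coherence, the corresponding relation is $\beta=\alpha/(4-\alpha)$ [Shao and Zhou (2014)], and the sparsity it certifies is only of order $\sqrt{n/\log p}$.

**Remark 2.2.** Part (i) uses the moment assumption only through condition (4.1) below. That condition holds whenever $\max_j\|\mathbf x_j\|^2/n\to1$ in probability. The regimes $p\asymp n$ and $\log p\asymp n$ are not treated here.

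### 2.2. The null space constant

Define
$$
\theta_{n,k}=\sup\Big\{\frac{\|h_S\|_1}{\|h_{S^c}\|_1}:\ Xh=0,\ h\ne0,\ |S|\le k\Big\}.
$$
It is standard that $k_n\ge k$ if and only if $\theta_{n,k}<1$. In that case, for every $b$, the $\ell_1$ error of (1.1) is at most $2(1+\theta_{n,k})/(1-\theta_{n,k})$ times the $\ell_1$ distance from $b$ to the $k$-sparse vectors. See Foucart and Rauhut (2013), Chapter 4.

The function $I(a)=(a-1-\log a)/2$ decreases from $\infty$ to $0$ on $(0,1]$. For $\tau>0$, define $a_\tau\in(0,1)$ and $\theta(\tau)$ by
$$
I(a_\tau)=\tau,\qquad\theta(\tau)=\sqrt{2\tau/a_\tau}. \tag{2.3}
$$
Then $\theta(\tau)$ is strictly increasing. Since $I(1/e)=1/(2e)$, we have $\theta(1/(2e))=1$.

**Theorem 2.3.** *Under the assumptions of Theorem 2.2(i), if $k\log(p/n)/n\to\tau\in(0,\infty)$, then $\theta_{n,k}\to\theta(\tau)$ in probability.*

## 3. Proof of Theorem 2.1

Unless stated otherwise, we assume from now on that (1.3) holds and that $k\ell/n\to\tau\in(0,\infty)$. Then
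$$
k\to\infty,\qquad k=o(n),\qquad k\log(ep/k)=\tau n+o(n). \tag{3.1}
$$

### 3.1. Technical lemmas

The first lemma is Lemma 6.4 of Jing, Shao and Wang (2003). It is restated as Lemma 4.1 in Shao and Zhou (2014).

**Lemma 3.1.** *Let $\xi_i$ be finitely many independent centered variables, with $D^2=\sum\mathbb E\xi_i^2\in(0,\infty)$. For $t>0$,*
$$
P\Big(\Big|\sum\xi_i\Big|\ge t\Big\{4D+\Big(\sum\xi_i^2\Big)^{1/2}\Big\}\Big)\le8e^{-t^2/2}.
$$

The second is the $\varepsilon$-net theorem for half-spaces [Haussler and Welzl (1987), Blumer et al. (1989)].

**Lemma 3.2.** *There is an absolute constant $C$ with the following property. Let $0<\varrho<1/2$, and take $m\ge Cn\varrho^{-1}\log(1/\varrho)$ i.i.d. points in $\mathbb R^n$. With probability at least $1-e^{-n}$, every closed half-space of probability at least $\varrho$ contains one of the points.*

**Lemma 3.3.** *Let $\xi_1,\dots,\xi_n$ be independent and centered, with $\mathbb E\xi_i^2\le2$ and $\mathbb E|\xi_i|\ge d>0$. Then $P(\sum u_i\xi_i\ge0)\ge cd^2$ for all $u\in\mathbb R^n$, with $c$ absolute.*

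*Proof.* We may take $\|u\|=1$. Put $W=\sum u_i\xi_i$. The Marcinkiewicz–Zygmund and Jensen inequalities give
$$
\mathbb E|W|\ge c\,\mathbb E\Big(\sum u_i^2\xi_i^2\Big)^{1/2}\ge cd .
$$
On the other hand, $\mathbb E|W|=2\mathbb EW^+\le2\{2P(W>0)\}^{1/2}$. ∎

The next lemma is a form of the inequality of Han (1978).

**Lemma 3.4.** *Let $q$ be an exchangeable law on $\mathbb R^k$ with a bounded density relative to $\mu^{\otimes k}$. Let $D_j$ be the relative entropy of its $j$-dimensional marginal with respect to $\mu^{\otimes j}$. Then $D_j\le(j/k)D_k$.*

*Proof.* Let $u\sim q$. The increment $D_j-D_{j-1}$ is the mean relative entropy, with respect to $\mu$, of the law of $u_j$ given $u_1,\dots,u_{j-1}$. By exchangeability, $u_j$ may be replaced here by $u_{j+1}$. By convexity, conditioning also on $u_j$ cannot decrease this mean. Hence the increments are nondecreasing, and $D_0=0$. ∎

We also use Bernstein's inequality. Suppose that $Y_1,\dots,Y_n$ are i.i.d. and satisfy either $Y_1\le C$ and $\mathbb EY_1^2\le C$, or $\mathbb Ee^{|Y_1|/C}\le C$. Then, for $\eta>0$,
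$$
P\Big(\sum_i(Y_i-\mathbb EY_i)\ge\eta n\Big)\le e^{-cn},\qquad c=c(C,\eta)>0. \tag{3.2}
$$

### 3.2. Proof of Theorem 2.1

We find at most $k$ columns in the first half of $X$ whose barycenter is so short that it falls into the convex hull of the second half. The two propositions that achieve this are proved in Sections 3.3 and 3.4.

**Proposition 3.1.** *Let $a>a_\tau$ and $c_1>0$. With high probability there is a set $J\subset\{j:j\le p/2\}$, with $1\le|J|\le k$, such that $z=|J|^{-1}\sum_{j\in J}\mathbf x_j$ satisfies*
$$
\|z\|^2\le an/k,\qquad\|z\|_\infty\le c_1 .
$$

**Proposition 3.2.** *For each $0<\varepsilon<1$ there is $c_2>0$ such that, with high probability, $\operatorname{conv}\{\mathbf x_j:j>p/2\}$ contains every $z$ with*
$$
\|z\|^2\le2(1-\varepsilon)\ell,\qquad\|z\|_\infty\le c_2. \tag{3.3}
$$

Fix $0<\theta<\theta(\tau)$. Choose $a>a_\tau$ and $\varepsilon>0$ with $\theta^2a/\tau<2(1-\varepsilon)$, and apply Proposition 3.1 with $c_1=c_2/\theta$. Since $n/k\sim\ell/\tau$, the point $\theta z$ satisfies (3.3) for large $n$. Thus, with high probability, there are probability vectors $b,b'$ with disjoint supports such that
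$$
b\text{ is $k$-sparse},\qquad\theta Xb=Xb'. \tag{3.4}
$$
If $\tau>1/(2e)$, we may take $\theta=1$, and (3.4) gives $k_n^+<k$. Taking $k=\lfloor\tau n/\ell\rfloor$ with $\tau$ arbitrarily close to $1/(2e)$ proves the theorem. ∎

### 3.3. Proof of Proposition 3.1

Fix $a'$ with $a_\tau<a'<\min(a,1)$. Then $I(a')<\tau$, so we can fix $\gamma\in(I(a')/\tau,1)$. Let $\varepsilon\in(0,1/2)$ be a small constant, to be chosen at the end.

*Step 1: the conjugate law.* For $u\in\mathbb R^k$ put $Z=k^{-1/2}\sum_ju_j$, and let $s=(1/a'-1)/2>0$. Let $q$ have the following density relative to $\mu^{\otimes k}$:
$$
g(u)=M_k^{-1}e^{-sZ^2}\,1\Big\{\sum_ju_j^2\le2k,\ |Z|\le k^{1/4}\Big\}, \tag{3.5}
$$
where $M_k$ is the normalizing constant. Under $\mu^{\otimes k}$, the indicator tends to one in probability and $Z$ is asymptotically standard normal. The functions $z^{2r}e^{-sz^2}$, $r=0,1,2$, are bounded and continuous. Therefore
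$$
M_k\to\sqrt{a'},\qquad\mathbb E_qZ^2\to a',\qquad\mathbb E_qZ^4=O(1).
$$
In particular, $g\le C_0:=2/\sqrt{a'}$ for large $n$, and
$$
D_k=\mathbb E_q\log g\to-sa'-\tfrac12\log a'=I(a'). \tag{3.6}
$$

Let $\Xi$ be an $n\times k$ matrix with i.i.d. rows of law $q$, and with columns $\boldsymbol\xi_1,\dots,\boldsymbol\xi_k$. Let $g_j\le C_0$ be the density of the $j$-dimensional marginal of $q$. Any $j$ columns of $\Xi$ have density
$$
f_j(y)=\prod_{i=1}^ng_j(y_{i1},\dots,y_{ij})
$$
relative to $\mu^{\otimes nj}$. This function is symmetric in the columns of $y$.

*Step 2: typical properties of $\Xi$.* We claim that, with high probability,
$$
f_{|U|}(\Xi_U)\le e^{\gamma|U|\ell}\quad\text{for all $U$ with }|U|\ge\varepsilon k, \tag{3.7}
$$
and that, for all $V$ with $|V|\le\varepsilon k$,
$$
\Big\|\sum_{j\notin V}\boldsymbol\xi_j\Big\|\le\big(\sqrt{a'+\varepsilon}+\sqrt{2C_0\varepsilon}\big)\sqrt{kn},\qquad
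\Big\|\sum_{j\notin V}\boldsymbol\xi_j\Big\|_\infty\le k^{3/4}+\sqrt{2\varepsilon}\,k. \tag{3.8}
$$

Let $|U|=j\ge\varepsilon k$. Then $\log f_j(\Xi_U)$ is a sum of $n$ i.i.d. terms, each at most $\log C_0$. Their second moment $\int g_j\log^2g_j\,d\mu^{\otimes j}$ is bounded, because $t\log^2t$ is bounded on $[0,C_0]$. By Lemma 3.4 and (3.6), the mean of the sum is
$$
nD_j\le\{I(a')/\tau+o(1)\}j\ell\le\gamma j\ell-cn .
$$
By (3.2), the inequality in (3.7) fails for this $U$ with probability at most $e^{-cn}$. There are at most $2^k=e^{o(n)}$ sets $U$, so (3.7) follows.

The second bound in (3.8) holds almost surely, by the restriction in (3.5) and the Cauchy–Schwarz inequality. For the first, Chebyshev's inequality gives $\|\sum_{j\le k}\boldsymbol\xi_j\|^2\le(a'+\varepsilon)kn$ with high probability. Put $Z_V=k^{-1/2}\sum_{j\in V}u_j$. Since $g\le C_0$, we have $\mathbb E_qZ_V^2\le C_0\varepsilon$. On the support of $g$,
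$$
4|V|^{1/2}+\Big(\sum_{j\in V}u_j^2\Big)^{1/2}\le6\sqrt k .
$$
Lemma 3.1 therefore gives $q(|Z_V|\ge6t)\le8C_0e^{-t^2/2}$, although $\mu$ has only two moments. Hence (3.2) applies to $Z_V^2$ and yields
$$
P\Big(\Big\|\sum_{j\in V}\boldsymbol\xi_j\Big\|^2>2C_0\varepsilon kn\Big)\le e^{-cn}.
$$
A union bound over $V$ and the triangle inequality complete the proof of (3.8).

*Step 3: planting.* Let $m=\lfloor p/2\rfloor$, and let $S$ be a uniformly distributed $k$-subset of $\{1,\dots,m\}$. Take $X$, $S$ and $\Xi$ independent. Form $Y$ from the first $m$ columns of $X$ by replacing those in $S$ with $\Xi$. Relative to $\mu^{\otimes nm}$, the matrix $Y$ has density
$$
F(y)=\binom mk^{-1}\sum_{|T|=k}f_k(y_T).
$$
Given $(X,S,\Xi)$, draw $S'$ from the conditional law of $S$ given $Y$. That is, $S'=T$ with probability $\binom mk^{-1}f_k(Y_T)/F(Y)$. Then $(Y,S')$ has the same law as $(Y,S)$. In particular, $Y_{S'}$ has the law of $\Xi$.

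We show that
$$
P(|S\cap S'|\ge\varepsilon k)\to0. \tag{3.9}
$$
Since $F$ is the density of $Y$, we have $P(F(Y)\le1/k)\le1/k$. Let $G$ be the event (3.7). Given $(S,\Xi)$, the entries of $Y$ outside the columns in $S$ are i.i.d. with law $\mu$. Hence, on $G$, if $|T\cap S|=j\ge\varepsilon k$,
$$
\mathbb E\{f_k(Y_T)\mid S,\Xi\}=f_j(Y_{T\cap S})\le e^{\gamma j\ell}.
$$
For large $n$, the proportion of $k$-sets $T$ with $|T\cap S|=j$ is at most $\binom kj(k/m)^j\le2^ke^{-j\ell}$. It follows that
$$
P\big(|S\cap S'|\ge\varepsilon k,\ G,\ F(Y)>1/k\big)\le k\sum_{\varepsilon k\le j\le k}2^ke^{-(1-\gamma)j\ell}\to0,
$$
because $\ell\to\infty$. This proves (3.9).

*Step 4: conclusion.* Put $J=S'\setminus S$. These columns were not replaced, so $Y_J=X_J$. With high probability, $|J|\ge(1-\varepsilon)k$ and $Y_{S'}$ satisfies (3.8). Applying (3.8) with $V$ corresponding to $S'\cap S$, we obtain
$$
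\|z\|\le\frac{\sqrt{a'+\varepsilon}+\sqrt{2C_0\varepsilon}}{1-\varepsilon}\sqrt{\frac nk},\qquad
\|z\|_\infty\le\frac{k^{-1/4}+\sqrt{2\varepsilon}}{1-\varepsilon}.
$$
For $\varepsilon$ small enough and $n$ large, these are the required bounds. The existence of such a set $J$ is an event depending on $X$ alone, so the proposition follows. ∎

### 3.4. Proof of Proposition 3.2

Inclusions of this type, with unspecified constants, are due to Litvak et al. (2005) and Guédon et al. (2022). To obtain the sharp constant we use a conjugate law, as in Dyer, Füredi and McDiarmid (1992).

For $A>0$, put
$$
\varphi(x)=x1\{|x|\le A\}-\mathbb Ex_{11}1\{|x_{11}|\le A\},\qquad\kappa=\mathbb Ex_{11}^21\{|x_{11}|\le A\}.
$$
Then $|\varphi|\le2A$, $\mathbb E\varphi(x_{11})=0$, $\mathbb Ex_{11}\varphi(x_{11})=\kappa$ and $\mathbb E\varphi^2(x_{11})\le\kappa$. Choose $A$ large, and then $c_2$ small, so that
$$
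\omega:=2Ac_2/\kappa\le1/2,\qquad\kappa(1-\omega)\ge\frac{1-\varepsilon}{1-\varepsilon/2}.
$$

For $z$ satisfying (3.3), let $\nu$ be the product law on $\mathbb R^n$ with density
$$
\Lambda(x)=\prod_{i=1}^n\{1+z_i\varphi(x_i)/\kappa\}
$$
relative to $\mu^{\otimes n}$. Its mean is $z$, and every factor lies in $[1-\omega,1+\omega]$. For $|t|\le\omega$ we have $(1+t)\log(1+t)\le t+t^2/\{2(1-\omega)\}$ and $|\log(1+t)|\le2|t|$. Therefore
$$
\mathbb E_\nu\log\Lambda\le\frac{\|z\|^2}{2\kappa(1-\omega)}\le(1-\varepsilon/2)\ell,\qquad\operatorname{Var}_\nu(\log\Lambda)\le C\ell .
$$
By Chebyshev's inequality, $\nu\{\log\Lambda>(1-\varepsilon/3)\ell\}\to0$ uniformly in $z$.

Under $\nu$, the variables $x_i-z_i$ satisfy Lemma 3.3 with $d=\frac12\inf_y\mathbb E|x_{11}-y|>0$. So every half-space $H=\{x:\langle u,x-z\rangle\ge0\}$ has $\nu(H)\ge c$. For large $n$, uniformly in $u$ and $z$,
$$
\mu^{\otimes n}(H)\ge e^{-(1-\varepsilon/3)\ell}\{c-o(1)\}\ge e^{-(1-\varepsilon/4)\ell}=:\varrho .
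$$
Since $p\varrho=ne^{\varepsilon\ell/4}$, Lemma 3.2 applies to the columns with $j>p/2$. With high probability, every such half-space contains one of them. No $z$ satisfying (3.3) can then be strictly separated from their convex hull. ∎

## 4. Proof of Theorem 2.2

For a level $R_n\in(0,\infty]$, write $X=X'+X''$, where $x'_{ij}=x_{ij}1\{|x_{ij}|\le R_n\}$. We shall use the condition that, for some choice of $R_n$,
$$
\max_j\|\mathbf x_j'\|^2\le\{1+o_P(1)\}n,\qquad\max_j\|\mathbf x_j''\|_1=o_P(\sqrt{n\ell}). \tag{4.1}
$$
Part (i) rests on the following proposition, which is proved in Section 4.3.

**Proposition 4.1.** *Under (4.1), $P(\theta_{n,k}>\theta)\to0$ for every $\theta>\theta(\tau)$.*

### 4.1. A volume estimate

The argument below follows Gluskin (1988) and Ball and Pajor (1990), with attention to the constant. Let $\mathbf g$ be standard Gaussian in $\mathbb R^n$. We use two classical facts.

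- By the inequality of Šidák (1967), the probability that $\mathbf g$ lies in finitely many symmetric slabs is at least the product of the separate probabilities.
- By Santaló's inequality, $\operatorname{vol}(A)\operatorname{vol}(A^\circ)\le\operatorname{vol}(B_2)^2$ for a symmetric convex body $A$ with polar $A^\circ$.

Recall also that $\operatorname{vol}(\sqrt nB_2)^{1/n}\to\sqrt{2\pi e}$.

**Lemma 4.1.** *Let $0<\delta_n\to0$ and fix $r,s>0$. Let $K=\operatorname{conv}\{0,\pm\mathbf y_1,\dots,\pm\mathbf y_m\}$, where $m\le p$ and $\|\mathbf y_j\|\le(1+\delta_n)\sqrt n$. Then*
$$
A=r\sqrt k\,K+s\sqrt n\,B_2+\delta_nn\,B_1
$$
*satisfies $\operatorname{vol}(A)^{1/n}\le\sqrt{2\pi e}\,(r\sqrt{2\tau}+s)+o(1)$, uniformly in the $\mathbf y_j$.*

*Proof.* Let $G$ be the set of $x$ with $\|x\|_\infty\le\delta_n^{-1/2}$ and $|\langle x,\mathbf y_j\rangle|\le\sqrt{2\ell}\,\|\mathbf y_j\|$ for all $j$. A standard normal variable exceeds $\sqrt{2\ell}$ in modulus with probability at most $e^{-\ell}/\sqrt\ell$. Since $pe^{-\ell}=n$, Šidák's inequality gives $P(\mathbf g\in G)\ge e^{-o(n)}$.

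Fix $\eta\in(0,1)$, and let $G'=\{x\in G:|\,\|x\|^2/n-1|\le\eta\}$. The added restriction removes a set of probability at most $2e^{-cn}$, so $P(\mathbf g\in G')\ge e^{-o(n)}$. Bounding the Gaussian density on $G'$, we get
$$
\operatorname{vol}(G')^{1/n}\ge(2\pi e^{1-\eta})^{1/2}-o(1).
$$
For $x\in G'$,
$$
\sup_{y\in A}\langle x,y\rangle\le n\{r\sqrt{2\tau}+s\sqrt{1+\eta}+o(1)\}=:n\rho_n .
$$
Thus $G'/(n\rho_n)\subset A^\circ$. Santaló's inequality gives $\operatorname{vol}(A)^{1/n}\le\sqrt{2\pi e}\,e^{\eta/2}\rho_n+o(1)$, and $\eta$ is arbitrary. ∎

### 4.2. Proof of Theorem 2.2

*Proof of (i).* We first verify (4.1). Let
$$
M=\mathbb Ee^{t_0|x_{11}|^\alpha},\qquad r_n=n/\log p\to\infty,\qquad R_n=(2t_0^{-1}\log r_n)^{1/\alpha}.
$$
For $0<\delta<1$, the Chernoff bound gives
$$
P\big(\|\mathbf x_1'\|^2>(1+\delta)n\big)\le\exp\{-\delta^2n/(3R_n^2)\}=o(1/p).
$$
This proves the first part of (4.1). Next,
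$$
\mathbb Ee^{t_0|x_{11}''|^\alpha/2}\le1+Me^{-t_0R_n^\alpha/2}=1+M/r_n,
$$
so $\mathbb E\exp\{(t_0/2)\sum_i|x''_{i1}|^\alpha\}\le p^M$. By Markov's inequality and a union bound, $\max_j\sum_i|x''_{ij}|^\alpha\le C\log p$ with high probability. Since $\alpha\le1$, it follows that
$$
\max_j\|\mathbf x''_j\|_1\le C(\log p)^{1/\alpha}.
$$
If $p<n^2$, this bound is $o(\sqrt n)$. If $p\ge n^2$, then $\ell\ge\frac12\log p$ and $(\log p)^{2/\alpha-1}=(\log p)^{1/\beta}=o(n)$. In both cases the second part of (4.1) holds.

For $\tau<1/(2e)$ we have $\theta(\tau)<1$. Proposition 4.1 then gives $k_n\ge\lfloor\tau n/\ell\rfloor$ with high probability. Together with Theorem 2.1 and $k_n\le k_n^+$, this proves (i). ∎

*Proof of (ii).* Suppose that $\mathbb Ee^{t|x_{11}|^\alpha}=\infty$ for every $t>0$. Then there are $R_m\to\infty$ and $\ell_m\to\infty$ such that
$$
\ell_m=o(R_m^\alpha),\qquad P(|x_{11}|\ge R_m)\ge2e^{-\ell_m/2}.
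$$
Put $n_m=\lfloor R_m^2/(100\ell_m)\rfloor$ and $p_m=\lceil n_me^{\ell_m}\rceil$. Since $n_m/R_m^{2-\alpha}\to\infty$ and $(2-\alpha)\beta=\alpha$, we have $\log p_m=o(n_m^\beta)$.

Pass to a subsequence along which $n_m$ strictly increases, and take $p=n^2$ for the other values of $n$. The resulting sequence $p$ is admissible. We work along $n=n_m$, where $\ell=\ell_m+o(1)$.

Choose a sign $\sigma$ with $P(\sigma x_{11}\ge R_m)\ge e^{-\ell_m/2}$. Given $u\ne0$, choose $i$ with $|u_i|=\|u\|_\infty$, and put $\sigma'=\sigma\operatorname{sign}(u_i)$. By independence and Lemma 3.3,
$$
P\big(\sigma'\langle u,\mathbf x_1\rangle\ge R_m\|u\|_\infty\big)\ge P(\sigma x_{i1}\ge R_m)\,P\Big(\sigma'\sum_{l\ne i}u_lx_{l1}\ge0\Big)\ge ce^{-\ell/2}.
$$
By Lemma 3.2, with high probability $\max_{j>p/2}|\langle u,\mathbf x_j\rangle|\ge R_m\|u\|_\infty$ for all $u$. Equivalently,
$$
R_mB_1\subset\operatorname{conv}\{\pm\mathbf x_j:j>p/2\}.
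$$

Now let $k=\lfloor n/(4e\ell)\rfloor$, and let $b$ be the uniform probability vector on $\{1,\dots,k\}$. For large $m$,
$$
\mathbb E\|Xb\|_1\le n/\sqrt k\le R_m/2 .
$$
Hence, with probability at least $1/2-o(1)$, we have $Xb=Xb'$ for some $b'$ supported on $\{j>p/2\}$ with $\|b'\|_1\le1$. On this event $k_n<k$, which contradicts (2.2). ∎

### 4.3. Proof of Proposition 4.1

Choose $a$ with $2\tau/\theta^2<a<a_\tau$, so that $I(a)>\tau$. Then choose $\varepsilon\in(0,1/4)$ with
$$
\frac{\sqrt{2\tau}/\theta+3\varepsilon}{1-2\varepsilon}<\sqrt a. \tag{4.2}
$$
By (4.1), there are $\delta_n\to0$ such that the event
$$
\mathcal E_n=\Big\{\max_j\|\mathbf x'_j\|\le(1+\delta_n)\sqrt n,\quad\sqrt k\max_j\|\mathbf x''_j\|_1\le\delta_n^2n\Big\}
$$
has probability tending to one.

For a set $S$ of indices, let $K_S$ be the convex hull of $0$ and those $\pm\mathbf x_j'$ for which $j\notin S$ and $\|\mathbf x'_j\|\le(1+\delta_n)\sqrt n$. Put
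$$
A_S(r,s)=r\sqrt k\,K_S+s\sqrt n\,B_2+\delta_nn\,B_1 .
$$
This body is independent of $X_S$, and Lemma 4.1 bounds its volume.

Suppose that $\mathcal E_n$ occurs and $\theta_{n,k}>\theta$. Then there are $h$ and $S$, with $Xh=0$ and $|S|=k$, such that $v=h_S$ satisfies
$$
\|v\|_1=\sqrt k,\qquad\|h_{S^c}\|_1\le\sqrt k/\theta .
$$

We discretize $v$ by random rounding, as in Livshyts (2021). Round its coordinates independently to adjacent points of $\varepsilon k^{-1/2}\mathbb Z$, preserving their means. The resulting vector $w$ has $\|w-v\|_1\le\varepsilon\sqrt k$. Averaging over the rounding only,
$$
\mathbb E\|X'(w-v)\|^2\le\frac{\varepsilon^2}{4k}\sum_{j\in S}\|\mathbf x'_j\|^2\le\varepsilon^2n .
$$
Fix an outcome with $\|X'(w-v)\|\le\varepsilon\sqrt n$. Since $Xh=0$,
$$
Xw=-X'h_{S^c}+X'(w-v)+X''(w-v-h_{S^c}). \tag{4.3}
$$
The last term has $\ell_1$ norm at most $C\delta_n^2n$. For large $n$, therefore,
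$$
Xw\in A_S(1/\theta,\varepsilon). \tag{4.4}
$$
Moreover, $(1-\varepsilon)\sqrt k\le\|w\|_1\le2\sqrt k$. For a given $S$, the number of such lattice vectors is at most $\{2e(1+2/\varepsilon)\}^k=e^{o(n)}$.

Let $J=\{j:|w_j|>k^{-1/4}\}$ and $w'=w-w_J$. Note that $|J|\le2k^{3/4}$. We rule out two cases, each by a union bound over deterministic vectors.

*Case 1.* $\|w_J\|_1\le\varepsilon\sqrt k$.

Here $\|w'\|\ge\|w'\|_1/\sqrt k\ge1-2\varepsilon$. The unit vector $u=w'/\|w'\|$ thus satisfies $\|u\|_\infty\le2k^{-1/4}$.

Fix $(S,w)$ and condition on all columns outside $S\setminus J$. Let $\mathbf g$ be an independent standard Gaussian vector. If (4.4) holds and $\|\mathbf g\|\le2\sqrt n$, then $Xu+\varepsilon\mathbf g$ lies in a fixed translate of
$$
A^*=(1-2\varepsilon)^{-1}A_S(1/\theta,3\varepsilon).
$$
By Lemma 4.1 and (4.2), $\operatorname{vol}(A^*)\le(2\pi ea)^{n/2}$ for large $n$.

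The coordinates of $Xu+\varepsilon\mathbf g$ are i.i.d., with a density $\psi_u\le1/\varepsilon$. Along any sequence of unit vectors with $\|u\|_\infty\to0$, the Lindeberg theorem shows that $\psi_u$ converges pointwise to the $N(0,1+\varepsilon^2)$ density. By Scheffé's lemma and boundedness, it also converges in $L^{1/a}$. Uniformly over the vectors under consideration, it follows that
$$
\Big(\int\psi_u^{1/a}\Big)^a\to\{2\pi(1+\varepsilon^2)\}^{-(1-a)/2}a^{a/2}<(2\pi)^{-(1-a)/2}a^{a/2}.
$$
Since $P(\|\mathbf g\|\le2\sqrt n)\ge1/2$, Hölder's inequality bounds the probability of (4.4), for large $n$, by
$$
2\operatorname{vol}(A^*)^{1-a}\Big(\int\psi_u^{1/a}\Big)^{an}\le2(ae^{1-a})^{n/2}=2e^{-nI(a)}.
$$
By (3.1), there are at most $e^{\tau n+o(n)}$ pairs $(S,w)$. As $I(a)>\tau$, Case 1 has probability tending to zero.

*Case 2.* $\|w_J\|_1>\varepsilon\sqrt k$.

Now $\|w_J\|^2\ge k^{-1/4}\|w_J\|_1\ge\varepsilon k^{1/4}\to\infty$. Subtracting $Xw'$ from (4.3) shows that $Xw_J\in A_J(2+1/\theta,\varepsilon)$. Put $u=w_J/\|w_J\|$. For any fixed $t>0$ and all large $n$,
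$$
Xu\in A_J(t,t). \tag{4.5}
$$
This event depends on $(S,w)$ only through $w_J$. The number of possible vectors $w_J$ is at most
$$
(p+1)^{2k^{3/4}}e^{o(n)}=e^{o(n)},
$$
because $k^{3/4}\log p=k^{3/4}(\ell+\log n)=o(n)$. It remains to show that (4.5) has probability at most $e^{-cn}$ for a suitable $t$.

Let $\chi$ be the characteristic function of $\mu$. Choose $t_1>0$ such that $|\chi(y)|\le e^{-y^2/4}$ for $|y|\le t_1$. Let $\zeta$ be standard normal, so that $e^{-y^2}=\mathbb Ee^{i\sqrt2\zeta y}$. For every unit vector $u$ and every real $y$,
$$
\begin{aligned}
\mathbb Ee^{-(\sum_ju_jx_{1j}-y)^2}&\le\mathbb E\prod_j|\chi(\sqrt2\zeta u_j)|\\
&\le\mathbb Ee^{-\zeta^2/2}1\{\sqrt2|\zeta|\le t_1\}+P(\sqrt2|\zeta|>t_1)=:e^{-c_0}<1 .
\end{aligned}
$$
Take $s=\sqrt{c_0}/4$. By Markov's inequality, $Xu$ lies in any given ball of radius $2s\sqrt n$ with probability at most $e^{4s^2n-c_0n}=e^{-3c_0n/4}$.

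A maximal $2s\sqrt n$-separated subset of $A_J(t,t)$ gives a cover by such balls. By Lemma 4.1, its cardinality is at most
$$
\frac{\operatorname{vol}A_J(t,t+s)}{\operatorname{vol}(s\sqrt nB_2)}\le\Big\{1+\frac{t(1+\sqrt{2\tau})}{s}+o(1)\Big\}^n .
$$
For $t$ small enough and $n$ large, this is at most $e^{c_0n/4}$. The body $A_J(t,t)$ is independent of $Xu$, so (4.5) has probability at most $e^{-c_0n/2}$. Case 2 therefore also has probability tending to zero. ∎

## 5. Proof of Theorem 2.3

Condition (4.1) was verified in Section 4.2. Proposition 4.1 thus gives $\theta_{n,k}\le\theta$ with high probability, for each $\theta>\theta(\tau)$.

Conversely, let $0<\theta<\theta(\tau)$ and take $b,b'$ as in (3.4). The vector $h=\theta b-b'$ is nonzero and satisfies $Xh=0$. If $S$ is the support of $b$, then $|S|\le k$, $\|h_S\|_1=\theta$ and $\|h_{S^c}\|_1=1$. Hence $\theta_{n,k}\ge\theta$ with high probability. ∎
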